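# Detectable Gravitational Waves from Affleck-Dine Baryogenesis without a Monochromatic Q-ball Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q-balls from Affleck-Dine baryogenesis produce a resonant gravitational wave signal if they all decay at once. A finite decay time weakens this signal, and a spread in their charges is thought to remove it. We show that both obstacles disappear in a class of models with a flat potential. A charge-violating operator erodes large Q-balls faster than small ones and drives a broad charge distribution, of any shape, to a single value. The Q-balls then cross a kinematic threshold together and decay suddenly. We solve for the expansion history and the linear perturbations in closed form and derive the induced spectrum. For a curvature spectrum of CMB amplitude, a benchmark with the observed baryon asymmetry gives $h^2\Omega_{\rm GW}\approx3\times10^{-12}$ at 0.1 Hz in linear theory. This is three orders of magnitude above the corresponding estimate for identical Q-balls with ordinary surface decay. An estimate of shock damping lowers it to about $10^{-14}$, which remains within the reach of DECIGO.

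---

The Affleck-Dine mechanism generates the baryon asymmetry from a rotating scalar condensate [1], which often breaks up into Q-balls [2]. The scales involved can be far beyond laboratory reach. White, Pearce, Vagie and Kusenko [3] proposed a cosmological test: if the Q-balls dominate the Universe and then decay abruptly, their density perturbations turn into sound waves that radiate gravitational waves resonantly. This is the poltergeist mechanism [4,5]. Their calculation assumed that each Q-ball decays instantaneously and that all have nearly the same charge.

Later work has shown that the signal depends critically on both assumptions. Kasuya, Kawasaki and Murai [6] included the finite decay time of delayed-type Q-balls. For identical charges and $\mathcal P_\zeta=2.1\times10^{-9}$, their Eqs. (3.20) and (3.23) give a peak $h^2\Omega_{\rm GW}\approx1.5\times10^{-15}$ (see Ref. [7] for an extension to non-linear densities). Pearce et al. [8] found that delayed Q-balls give the strongest signal of the standard types, that the thin-wall signal of Ref. [3] is severely suppressed, and that a finite width in mass suppresses all of them further. For black holes, the unavoidable width removes the enhancement [9]. He et al. [10] derived such a suppression for every mass-loss law $\dot M\propto-M^{-\alpha}$ with $\alpha>-1$, which includes Q-ball surface decay. Simulated fragmentation does give an extended charge distribution [11], so the proposed test is in doubt.

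In this letter, we show that Q-balls can synchronize themselves. Operators that violate their charge act more strongly at large field values, and hence on large Q-balls [12,13]. Cotner and Kusenko [13] found loss rates that grow faster than linearly in the charge, and used them to limit the growth of a Q-ball inside a neutron star. Such a law has $\alpha<-1$, and we use it to erase the memory of the initial charge. The common charge then serves as a clock that opens a fast decay channel. A kinematic threshold was also used in Ref. [4], with a separate rolling field as the clock.

We first derive the synchronization and the expansion history that accompanies it. We then bound the loss of coherence for an arbitrary initial distribution, compute the spectrum, and give a benchmark. As in Refs. [3,6,8], we use linear scalar perturbations, discard modes that have become non-linear, and neglect Q-ball collisions and excitations.

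**Synchronized Q-ball decay:** consider a gauge singlet $\Phi$ of lepton number 2 whose potential flattens to $V\simeq M_F^4$ at large field values. This describes the gauge-mediated potential of Ref. [3] when its logarithm is treated as constant and the lifting term is negligible. A Q-ball of $Q$ quanta has the profile $\Phi=v\,e^{-i\omega t}\sin(\omega r)/(\omega r)$ for $r<\pi/\omega$, with [14]

$$
\omega=\sqrt2\,\pi M_FQ^{-1/4},\qquad v=\frac{M_FQ^{1/4}}{\sqrt2},\qquad M=\frac43\,\omega Q .\tag{1}
$$

Anti-Q-balls behave in the same way, and $Q$ denotes the magnitude of the charge. We take the interactions

$$
-\mathcal L_{\rm int}=\frac{\Phi^d\,|\chi|^2}{\Lambda^{d-2}}+\frac y2\,\Phi^*\psi\psi+y_\nu\,\bar\psi L\chi+{\rm h.c.},\qquad d\ge4 .\tag{2}
$$

Here $\chi$ is the Higgs doublet, which we assume stays light inside the Q-ball, and $\psi$ is a heavy Dirac neutrino of mass $m_\psi$.

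The first term converts $d$ quanta into a Higgs pair. It erodes the Q-ball at the rate (Appendix A)

$$
-\dot Q=F(Q)=c_d\,\frac{v^{2d}}{\Lambda^{2d-4}\,\omega^3}\propto Q^{1+\lambda},\qquad \lambda=\frac{2d-1}{4},\tag{3}
$$

where $c_d=d\int_0^\pi x^2(\sin x/x)^{2d}\,dx$. The second term releases the lepton number, but only when $\omega>2m_\psi$. Since $\omega$ rises as $Q$ falls, this channel opens at

$$
Q_*=\left(\frac{\pi M_F}{\sqrt2\,m_\psi}\right)^4 .\tag{4}
$$

Below $Q_*$ the Q-ball gives up its remaining energy in a short mean time $t_f$, computed in Appendix A. The neutrinos then decay promptly into Standard Model particles.

Define

$$
t_0(Q)=\frac{Q}{\lambda F(Q)}=t_{\rm dec}\left(\frac{Q_*}{Q}\right)^{\lambda},\qquad t_{\rm dec}\equiv t_0(Q_*).\tag{5}
$$

Equation (3) is equivalent to $dt_0/dt=1$. A Q-ball born with charge $Q_0>Q_*$ therefore follows

$$
Q(t)=Q_*\left[\frac{t_{\rm dec}}{t+t_0(Q_0)}\right]^{1/\lambda}\tag{6}
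$$

and reaches the threshold at

$$
t=t_{\rm dec}\left[1-(Q_*/Q_0)^{\lambda}\right].\tag{7}
$$

The lifetime saturates at large $Q_0$. For $d=8$, all Q-balls with $Q_0\ge20\,Q_*$ reach the threshold within $1.4\times10^{-5}\,t_{\rm dec}$ of one another. The flat potential is essential here. A thin-wall Q-ball has fixed $v$ and $\omega$, so the same operator would give $F\propto Q$ and no synchronization.

**The Q-ball dominated epoch:** once $t\gg t_0(Q_0)$, every Q-ball has the same mass,

$$
M\propto t^{-\beta},\qquad \beta=\frac3{2d-1}<\frac12 .\tag{8}
$$

The Q-balls thus feed the plasma at the rate $\Gamma=\beta/t$. Let $\Omega_m$ be their energy fraction and $z=Ht$. The Friedmann and continuity equations become

$$
\frac{dz}{d\ln t}=z-\frac{4-\Omega_m}{2}z^2,\qquad \frac{d\Omega_m}{d\ln t}=\Omega_m\left[z(1-\Omega_m)-\beta\right].\tag{9}
$$

The only fixed point with $z,\Omega_m>0$ is

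$$
z=q\equiv\frac{2-\beta}{3},\qquad \Omega_m=\frac{2-4\beta}{2-\beta}.\tag{10}
$$

There $a\propto t^q\propto\eta^\sigma$, where $\eta$ is conformal time and $\sigma=(2-\beta)/(1+\beta)$.

This point is a global attractor. Small deviations scale as $t^s$ with $s^2+(4q-1)s+3q(2q-1)=0$, and both roots are negative. Every trajectory has $z$ driven to the interval $[1/2,2/3]$, so the boundary $\Omega_m=0$ repels it because $\beta<1/2$. After division by $z^2\Omega_m$, the flow has divergence $-1/(z^2\Omega_m)-1/z<0$, which excludes closed orbits. The Poincaré-Bendixson theorem then gives convergence.

An epoch with constant matter and radiation fractions is known as stasis [15]. Reference [16] obtained it from a single species with a time-dependent decay rate. Power-law growth of perturbations during stasis, and gravitational waves induced during it, were studied in Ref. [17]. In our case the stasis ends abruptly.

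**Gravitational waves:** we assume Gaussian adiabatic perturbations with a scale-invariant curvature spectrum $\mathcal P_\zeta$. We use the synchronous gauge comoving with the Q-balls. The decay depends only on proper time, so it is unperturbed in this gauge.

Write $\mathcal H=a'/a$ and $E=a^4\rho_r$, so that $E'=a^5\Gamma\rho_m$. The density contrasts and the radiation velocity divergence $\theta$ obey [5,8]

$$
\begin{aligned}
\delta_r'&=-\tfrac43\theta+\tfrac43\delta_m'+\frac{E'}{E}(\delta_m-\delta_r),\qquad
\theta'=\frac{k^2}{4}\delta_r-\frac{E'}{E}\theta,\\
\delta_m''&+\mathcal H\delta_m'=\tfrac32\mathcal H^2\left(\Omega_m\delta_m+2\Omega_r\delta_r\right).
\end{aligned}\tag{11}
$$

Appendix B solves these equations exactly on the attractor. Let $\kappa=k/\mathcal H_{\rm dec}$. A mode with $\kappa\gg1$ that entered the horizon during stasis reaches

$$
|\delta_m(\eta_{\rm dec})|=D\,\kappa^{\nu}\,|\zeta|,\qquad
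\nu=\frac{\sqrt{(\sigma-1)(13\sigma-1)}-(\sigma-1)}{2},\tag{12}
$$

with $D$ given in Eq. (B5).

To follow this mode through the decay, set $Z=E\,(\delta_r+4ic_s\theta/k)$ with $c_s=1/\sqrt3$. The first two equations in (11) combine into

$$
Z'-ic_skZ=E'\delta_m+\tfrac43E\,\delta_m' .\tag{13}
$$

Sources that vary on the Hubble time contribute $O(E\delta_m/\kappa)$ to $Z$. The final burst supplies a fraction $\Omega_m$ of the final value of $E$, and $\delta_m$ is continuous across it. Integrating Eq. (13) gives, to leading order in $1/\kappa$,

$$
\delta_r=\Omega_m\,\delta_m(\eta_{\rm dec})\;{\rm Re}\!\left[S(k)\,e^{ic_sk(\eta-\eta_{\rm dec})}\right],\qquad
S(k)=\left\langle e^{ic_sk(\eta_{\rm dec}-\eta_{\rm rel})}\right\rangle .\tag{14}
$$

The average is over the time $\eta_{\rm rel}$ at which the energy of the burst is released.

Each Q-ball releases the same energy $M(Q_*)$, so this is an average over the initial number distribution. We use Eq. (7), the inequality $|e^{ix}-1|\le\min(2,|x|)$ and the relation $kt_{\rm dec}/a_{\rm dec}=q\kappa$ to find

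$$
|1-S|\le\left\langle\min\!\left[2,\;c_sq\,\kappa\left(\frac{Q_*}{Q_0}\right)^{\lambda}\right]\right\rangle+c_sq\,\kappa\,\frac{t_f}{t_{\rm dec}} .\tag{15}
$$

This bound holds for any shape of the initial distribution. It gives $S\simeq1$ when $t_f$ is short and most Q-balls start well above $\kappa^{1/\lambda}Q_*$. Those that do not cost at most twice their number fraction. The suppression found in Refs. [8–10] is thereby postponed to wavenumbers beyond the linear range.

The sound waves have the dimensionless amplitude spectrum $\mathcal P_A=|S|^2\,\Omega_m^2D^2\kappa^{2\nu}\mathcal P_\zeta$. They induce the resonant spectrum (Appendix C)

$$
\Omega_{\rm GW}(k)=\frac{3\sqrt3\,\pi}{16}\,\frac{\Upsilon}{\kappa}\int_{-1}^1ds\,\frac{(1-s^2)^2}{(3-s^2)^4}\,\mathcal P_A(k_+)\,\mathcal P_A(k_-),\qquad k_\pm=\frac{\sqrt3\pm s}{2}\,k .\tag{16}
$$

If the sound lasts for a conformal time $\Delta\eta$, then $\Upsilon=\mathcal H_{\rm dec}\Delta\eta/(1+\mathcal H_{\rm dec}\Delta\eta)$. In linear theory $\Upsilon=1$. Setting $S=1$ gives our main result,

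$$
\boxed{\;\Omega_{\rm GW}(k)=\frac{\sqrt3\,\pi}{405}\left(\frac34\right)^{2\nu}{}_2F_1\!\left(4-2\nu,\tfrac12;\tfrac72;\tfrac13\right)(\Omega_mD)^4\,\mathcal P_\zeta^2\,\kappa^{4\nu-1}\,\Upsilon\;}\tag{17}
$$

The coefficient and the slope depend only on $d$, and the initial charges have dropped out.

Density perturbations reach unity at $\kappa_{\rm NL}=(D^2\mathcal P_\zeta)^{-1/(2\nu)}$. Equation (17) involves only modes below this scale if

$$
k\le k_{\max}=\frac{2k_{\rm NL}}{1+\sqrt3}.\tag{18}
$$

For $g_*=106.75$, the present amplitude and frequency are

$$
h^2\Omega_{\rm GW,0}=1.6\times10^{-5}\,\Omega_{\rm GW},\qquad f=2.65\times10^{-8}\,{\rm Hz}\;\kappa\,\frac{T_{\rm dec}}{\rm GeV}.\tag{19}
$$

**Results:** Table I evaluates Eq. (17) at $k_{\max}$ for three operators. The column with $\Upsilon=1$ is the one to compare with the earlier Q-ball predictions, which also treat the sound as linear.

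Sound this strong can steepen into shocks [18], and we have not calculated that process. To estimate its effect, we follow the usual treatment of phase transitions [19] and stop the source after $\Delta\eta=1/(k_{\rm NL}u_{\rm rms})$. Here $u_{\rm rms}^2=3\Omega_m^2/(64\nu)$ is the mean square fluid velocity in the linear modes. The last column is therefore an order-of-magnitude estimate.

| $d$ | $\beta$ | $\Omega_m$ | $\nu$ | $D$ | $\kappa_{\rm NL}$ | $h^2\Omega_{\rm GW,0}$, $\Upsilon=1$ | With shock estimate |
|---|---|---|---|---|---|---|---|
| 6 | 3/11 | 10/19 | 1.040 | 1.62 | 9300 | $4\times10^{-13}$ | $4\times10^{-16}$ |
| 8 | 1/5 | 2/3 | 1.271 | 1.13 | 2350 | $2.7\times10^{-12}$ | $9\times10^{-15}$ |
| 14 | 1/9 | 14/17 | 1.572 | 0.73 | 700 | $1.2\times10^{-11}$ | $1\times10^{-13}$ |

*Table I. The signal at $k_{\max}$ for $\mathcal P_\zeta=2.1\times10^{-9}$ and $S=1$.*

The charge remaining at the threshold becomes a lepton asymmetry. Let $r$ be the fractional excess in number of anti-Q-balls over Q-balls. From Eq. (1) and $s=4\rho/(3T)$, the net number of quanta per unit entropy has magnitude $\frac9{16}r\,\Omega_mT_{\rm dec}/\omega_*$, where $\omega_*=2m_\psi$. Each quantum carries two units of lepton number. Above the electroweak scale, sphalerons convert a fraction $28/79$ of it [20], so

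$$
Y_B=\frac{28}{79}\cdot\frac98\;r\,\Omega_m\frac{T_{\rm dec}}{\omega_*}.\tag{20}
$$

Table II gives a benchmark with $d=8$ that reproduces $Y_B=8.6\times10^{-11}$.

| Input | Value | Derived quantity | Value |
|---|---|---|---|
| $M_F$ | $10^{14}$ GeV | $m_\psi$ | $2.2\times10^{12}$ GeV |
| $Q_*$ | $10^8$ | $v(Q_*)$ | $7.1\times10^{15}$ GeV |
| $\Lambda$ | $1.8\times10^{18}$ GeV | $t_{\rm dec}$ | $8.9\times10^{10}\ {\rm GeV}^{-1}$ |
| $y,\ y_\nu$ | $3\times10^{-5},\ 10^{-7}$ | $t_f/t_{\rm dec}$ | $\sim5\times10^{-6}$ |
| Typical $Q_0$ | $5\times10^{10}$ | $T_{\rm dec}$ | 2.2 TeV |
| $r$ | 0.66 | $f(k_{\max})$ | 0.10 Hz |

*Table II. Benchmark parameters.*

Its spectrum is

$$
h^2\Omega_{\rm GW,0}\simeq2.7\times10^{-12}\;\Upsilon\left(\frac{f}{0.10\ {\rm Hz}}\right)^{4.08},\qquad f\le0.10\ {\rm Hz}.\tag{21}
$$

DECIGO aims at a sensitivity of order $10^{-16}$ at this frequency [21], about a hundred times below the damped estimate. We now check the approximations for this benchmark.

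*Range of charges.* Equation (3) is perturbative for $v^d/\Lambda^{d-2}\lesssim\omega^2$, which means $Q\lesssim1.6\times10^{11}$. For any distribution between $2\times10^9$ and this value, Eq. (15) gives $|1-S|<0.02$ at all $k\le k_{\rm NL}$. The initial charges may thus differ by a factor of 80. The randomness of the individual emissions lowers Eq. (21) by a further 7% at $k_{\max}$ (Appendix A).

*Onset of stasis.* The formation estimate $Q_0\simeq6\times10^{-4}(\Phi_{\rm osc}/M_F)^4$, as used in Ref. [6], requires an initial amplitude $\Phi_{\rm osc}\simeq3\times10^{17}$ GeV. The condensate then carries a fraction $\sim\Phi_{\rm osc}^2/M_{\rm Pl}^2\sim10^{-2}$ of the energy. For reheating at $10^{11}$ GeV it dominates by $t\sim1\ {\rm GeV}^{-1}$, and the typical $t_0$ is $7\ {\rm GeV}^{-1}$. The modes that source $k_{\max}$ enter the horizon near $10^3\ {\rm GeV}^{-1}$. The slowest transient of Eq. (9) decays as $t^{-0.34}$ and is then of order 0.2. We therefore estimate an uncertainty of a factor of two in Eq. (21), and less at lower frequencies.

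*Other effects.* During stasis $T\lesssim10^9\ {\rm GeV}\ll\omega$, so thermal evaporation is negligible. A term $\Phi^8$ in the potential, large enough to start the rotation at $\Phi_{\rm osc}$, is below $10^{-6}M_F^4$ inside the Q-balls. Gravitational time dilation shifts their clocks by a fraction of order $10^{-5}$, well below $1/\kappa_{\rm NL}$.

**Conclusions:** a resonant gravitational wave signal from Affleck-Dine baryogenesis does not require fragmentation into Q-balls of equal charge. Erosion by a charge-violating operator equalizes the charges, and a kinematic threshold makes the decay sudden. The two properties assumed in Ref. [3] then follow from the dynamics. The slope of the resulting spectrum measures the dimension of the operator.

The result applies to Q-balls in a flat potential whose charge escapes only through a heavy particle. It does not rescue thin-wall Q-balls, or flat directions that decay freely into quarks and leptons. We have treated Eq. (2) as an effective theory, without constructing a supersymmetric completion. The largest uncertainty in the amplitude is the non-linear evolution of the sound, which calls for simulation.

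## References

[1] I. Affleck and M. Dine, Nucl. Phys. B **249**, 361 (1985).

[2] A. Kusenko and M. Shaposhnikov, Phys. Lett. B **418**, 46 (1998).

[3] G. White, L. Pearce, D. Vagie and A. Kusenko, Phys. Rev. Lett. **127**, 181601 (2021), arXiv:2105.11655.

[4] K. Inomata, K. Kohri, T. Nakama and T. Terada, Phys. Rev. D **100**, 043532 (2019).

[5] K. Inomata, M. Kawasaki, K. Mukaida, T. Terada and T. T. Yanagida, Phys. Rev. D **101**, 123533 (2020).

[6] S. Kasuya, M. Kawasaki and K. Murai, arXiv:2212.13370.

[7] M. Kawasaki and K. Murai, arXiv:2308.13134.

[8] M. Pearce, L. Pearce, G. White and C. Balázs, arXiv:2503.03101.

[9] Y. Gouttenoire, N. Leister and P. Schwaller, arXiv:2605.21474.

[10] X.-C. He, X.-H. Ma, M. Sasaki and V. Takhistov, arXiv:2606.09804.

[11] T. Hiramatsu, M. Kawasaki and F. Takahashi, arXiv:1003.1779.

[12] M. Kawasaki, K. Konya and F. Takahashi, Phys. Lett. B **619**, 233 (2005); A. Kusenko, L. Loveridge and M. Shaposhnikov, JCAP **08**, 011 (2005).

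[13] E. Cotner and A. Kusenko, arXiv:1609.00970.

[14] G. Dvali, A. Kusenko and M. Shaposhnikov, Phys. Lett. B **417**, 99 (1998).

[15] K. R. Dienes et al., arXiv:2111.04753.

[16] F. Huang and V. Knapp-Perez, arXiv:2502.20449.

[17] K. R. Dienes et al., arXiv:2503.19959 and arXiv:2610.23808.

[18] U.-L. Pen and N. Turok, Phys. Rev. Lett. **117**, 131301 (2016).

[19] H.-K. Guo, K. Sinha, D. Vagie and G. White, arXiv:2007.08537.

[20] J. A. Harvey and M. S. Turner, Phys. Rev. D **42**, 3344 (1990).

[21] S. Kawamura et al., arXiv:2006.13545.

[22] NIST Digital Library of Mathematical Functions, §16.11.

## Appendix A: Decay rates

We treat the Q-ball as a classical source, as in Ref. [13]. The first term of Eq. (2) gives each of the two complex Higgs components an oscillating squared mass

$$
g\,w(r)\,e^{-id\omega t}+{\rm c.c.},\qquad g=\frac{v^d}{\Lambda^{d-2}},\qquad w=\left(\frac{\sin\omega r}{\omega r}\right)^d\Theta(\pi-\omega r).
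$$

The phase space of two massless particles is $1/(8\pi)$. Pairs of total momentum $\mathbf P$ are therefore emitted at the total rate

$$
\dot N=\frac{2g^2}{8\pi}\int_{|\mathbf P|<d\omega}\frac{d^3P}{(2\pi)^3}\,|\tilde w(\mathbf P)|^2 .\tag{A1}
$$

The Fourier transform of $\sin(\omega r)/(\omega r)$ is supported on $|\mathbf P|=\omega$, so that of its $d$-th power is supported in $|\mathbf P|\le d\omega$. The restriction on the integral thus removes at most the squared norm of the tail at $r>\pi/\omega$. This is a fraction below $10^{-3}$ for $d\ge4$. Parseval's theorem then gives $\dot N=(g^2/4\pi)\int d^3x\,w^2$. Each pair removes $d$ quanta, which yields Eq. (3). For the benchmark, $c_8=0.78$.

The emissions are independent events with mean waiting time $d/F$. The time to reach $Q_*$ has variance $\delta t^2=d\int_{Q_*}^{Q_0}dQ/F^2$, so

$$
\frac{\delta t}{t_{\rm dec}}\le\lambda\sqrt{\frac{d}{(2\lambda+1)\,Q_*}} .\tag{A2}
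$$

This Gaussian scatter multiplies $S$ by $\exp[-\frac12(c_sq\kappa\,\delta t/t_{\rm dec})^2]$. In the benchmark $\delta t/t_{\rm dec}=3.6\times10^{-4}$, and the factor exceeds 0.95 for all $k\le k_{\rm NL}$.

Just past the threshold, the Q-ball emits two slow neutrinos with total kinetic energy $\omega-2m_\psi\simeq\omega_*\xi/4$, where $\xi=1-Q/Q_*$. The Q-ball absorbs the recoil, so both momenta are integrated freely and the phase space grows as $\xi^2$. Hence

$$
\dot\xi\simeq\Gamma_e+\Gamma_f\,\xi^2,\qquad \Gamma_e=\frac1{\lambda t_{\rm dec}} .\tag{A3}
$$

With $\int d^3x\,|\Phi|=4\pi^2v/\omega^3$, the golden rule gives $\Gamma_f\sim10^{-3}y^2\omega_*$. Only this order of magnitude is needed. For $\Gamma_f\gg\Gamma_e$, nearly all the remaining time is spent at small $\xi$, and integrating Eq. (A3) gives

$$
t_f\simeq\frac{\pi}{2\sqrt{\Gamma_e\Gamma_f}} .\tag{A4}
$$

In the benchmark, $\Gamma_e=3\times10^{-12}$ GeV and $\Gamma_f\sim4$ GeV. The neutrino width is $\Gamma_\psi=y_\nu^2m_\psi/(16\pi)=4\times10^{-4}\ {\rm GeV}\gg1/t_f$, so the neutrinos decay promptly. Before the threshold, decay through an off-shell neutrino has a fractional rate of order $\Gamma_f\Gamma_\psi/m_\psi\sim10^{-15}$ GeV or less, which is negligible compared with $\Gamma_e$.

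## Appendix B: Growth of perturbations

On the attractor,

$$
\mathcal H=\frac\sigma\eta,\qquad \Omega_m=2-\frac2\sigma,\qquad \frac{\eta E'}{E}=\gamma\equiv2\sigma-2 .
$$

With $x=k\eta$ and $\vartheta=x\,d/dx$, Eq. (11) reads

$$
\begin{aligned}
(\vartheta+\gamma)\,\delta_r+\tfrac43\eta\theta&=(\tfrac43\vartheta+\gamma)\,\delta_m,\\
(\vartheta+\gamma-1)(\eta\theta)&=\tfrac14x^2\delta_r,\\
L(\vartheta)\,\delta_m&=3\sigma(2-\sigma)\,\delta_r .
\end{aligned}\tag{B1}
$$

Here $L(\vartheta)=\vartheta^2+(\sigma-1)\vartheta-3\sigma(\sigma-1)$, whose roots are $\nu$ and $1-\sigma-\nu$. Applying $\vartheta+\gamma-1$ to the first equation and using the other two gives

$$
(\vartheta-2)(\vartheta+2\sigma-3)\left[\vartheta^2+(3\sigma-1)\vartheta+3\sigma(\sigma-1)\right]\delta_m=-\frac{x^2}{3}L(\vartheta)\,\delta_m .\tag{B2}
$$

The adiabatic growing mode begins as $Cx^2$. Equation (B2) gives a two-term recurrence for its series in $x^2$, which sums to

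$$
\delta_m=Cx^2\;{}_2F_3\!\left(a_1,a_2;\,b_1,b_2,b_3;\,-\frac{x^2}{12}\right),\tag{B3}
$$

with

$$
a_1=1-\frac\nu2,\quad a_2=\frac{1+\sigma+\nu}{2},\quad b_1=\sigma+\frac12,\quad b_{2,3}=\frac{3\sigma+7\pm\sqrt{1+6\sigma-3\sigma^2}}{4}.
$$

Outside the horizon, the last equation in (B1) gives $\delta_r=(1+3\sigma)\,\delta_m/(3\sigma)$. Up to the sign convention for $\zeta$, the energy constraint there is

$$
k^2\zeta=\mathcal H\delta_m'+\tfrac32\mathcal H^2(\Omega_m\delta_m+\Omega_r\delta_r).
$$

It fixes

$$
C=\frac{2\zeta}{3\sigma^2+3\sigma+2}.\tag{B4}
$$

At large $x$, the expansion of Eq. (B3) [22] consists of two algebraic series, starting at $x^\nu$ and $x^{1-\sigma-\nu}$, and an oscillating term of order $x^{-2\sigma}$. The leading term, evaluated at $x=\sigma\kappa$, is Eq. (12) with

$$
D=\frac{2\,\sigma^\nu\,12^{a_1}}{3\sigma^2+3\sigma+2}\;\frac{\Gamma(a_2-a_1)}{\Gamma(a_2)}\prod_{j=1}^3\frac{\Gamma(b_j)}{\Gamma(b_j-a_1)} .\tag{B5}
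$$

Since $L$ annihilates $x^\nu$, both $\delta_r$ and $\theta/k$ are negligible compared with $\delta_m$ before the burst. As a check, the limit $\beta\to0$ gives $\sigma=\nu=2$ and $D=2/5$, the standard result for matter domination.

## Appendix C: Gravitational wave spectrum

This is the resonance identified in Ref. [4], which we evaluate in terms of the fluid velocity $\mathbf u$. After the decay, $a\propto\tau\equiv\eta-\eta_{\rm dec}+\tau_0$, where $\tau_0=1/\mathcal H_{\rm dec}$. For $\kappa\gg1$ the tensor source is the stress $\frac43\rho\,u_iu_j$. With the spatial metric $a^2(\delta_{ij}+h_{ij})$,

$$
(\tau h_{ij})''+k^2\,\tau h_{ij}=\frac8\tau\,(u_iu_j)^{\rm TT}.\tag{C1}
$$

The energy fraction in gravitational waves is $\langle h_{ij}'h_{ij}'\rangle/(12\mathcal H^2)$. At late times this gives

$$
\Omega_{\rm GW}=\frac83\,\frac{k^3}{2\pi^2}\,P_Y(k),\qquad Y_{ij}=\int_{\tau_0}^{\tau_0+\Delta\eta}\frac{d\tau}{\tau}\,e^{ik\tau}(u_iu_j)^{\rm TT},\tag{C2}
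$$

where $P_Y$ is the power spectrum of $Y_{ij}$, summed over components.

A wave $\delta_r=A\cos\varphi$, with wavevector $\mathbf p$ and $\varphi'=c_sp$, has $\mathbf u=-i\frac{\sqrt3}{4}A\,\hat{\mathbf p}\sin\varphi$. Consider two waves with $\mathbf k_++\mathbf k_-=\mathbf k$, and let $k_\perp$ be the magnitude of their components transverse to $\mathbf k$. The transverse-traceless part of $\hat k_{+i}\hat k_{-j}$ has squared norm $k_\perp^4/(2k_+^2k_-^2)$. The two Wick contractions give

$$
P_Y=\left(\frac3{16}\right)^2\int\frac{d^3k_+}{(2\pi)^3}\,\frac{k_\perp^4}{k_+^2k_-^2}\,P_A(k_+)P_A(k_-)\,|K|^2,\qquad
K=\int\frac{d\tau}{\tau}\,e^{ik\tau}\sin\varphi_+\sin\varphi_- ,\tag{C3}
$$

with $P_A(p)=2\pi^2\mathcal P_A(p)/p^3$.

Because $|k_+-k_-|\le k$ and $c_s<1$, the only frequency in $K$ that can vanish is $\epsilon=k-c_s(k_++k_-)$. The corresponding term has modulus $\frac14\left|\int d\tau\,e^{i\epsilon\tau}/\tau\right|$. It is sharply peaked at $\epsilon=0$ when $k\tau_0$ and $k\Delta\eta$ are large. By Parseval's theorem, its square integrates over $\epsilon$ to $\frac{\pi}{8}\int d\tau/\tau^2$. To leading order we may therefore replace

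$$
|K|^2\to\frac{\pi\Upsilon}{8\tau_0}\,\delta(\epsilon).\tag{C4}
$$

On the resonance,

$$
k_\perp^2=\frac{k^2}{2}(1-s^2),\qquad k_+k_-=\frac{k^2}{4}(3-s^2),\qquad \int d^3k_+\,\delta(\epsilon)\to\sqrt3\,\pi\int_{-1}^1ds\;k_+k_- .
$$

Substituting these into Eqs. (C2) and (C3) gives Eq. (16). Equation (17) follows from

$$
\int_{-1}^1ds\,(1-s^2)^2\left(1-\frac{s^2}{3}\right)^{2\nu-4}=\frac{16}{15}\;{}_2F_1\!\left(4-2\nu,\tfrac12;\tfrac72;\tfrac13\right).
$$

In the limit $\beta\to0$, Eq. (17) reduces to the resonant formula of Refs. [3,4] at $n_s=1$, with their approximate factor 2.3 replaced by the value $2\pi$ that follows from Eq. (C4).
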